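\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algpseudocode}

\newcommand{\W}{\mathcal{W}}
\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\reach}{\xrightarrow{*}}
\newcommand{\reductionrule}[3]{%
\begin{definition}[#1]\leavevmode
\begin{description}
\item[Guard:] #2
\item[Action:] #3
\end{description}
\end{definition}}
\newenvironment{proofsketch}{\par\noindent\emph{Proof Sketch.} }{\par\medskip}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{#1.} \itshape}{\par}

\begin{document}
\title{A Short Completeness Proof for the Reduction of Free Choice Colored Workflow Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Esparza and Hoffmann showed that three rules reduce every sound free choice colored workflow net, and no unsound one, to a single transition with the same input/output relation, in polynomially many steps. We give a short proof that uses no result from the structure theory of Petri nets. From an ordering of the clusters we deduce that a part of a reachable marking, left to run on its own, can stop at only one marking. The rest is state elimination. The proof also lowers the bound on the number of rule applications from quintic to cubic.
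\end{abstract}

\section{Introduction}

A workflow net \cite{Aalst98} describes a business process as a Petri net with one entry and one exit place. In a \emph{colored} workflow net the tokens carry data, which the transitions transform \cite{JK09}. Two basic questions about such a net are whether it is \emph{sound}, that is, can always terminate properly and has no useless transitions, and which input/output relation, or \emph{summary}, it computes. \emph{Reduction} attacks both without building the state space, by rewriting the net until the answers can be read off.

Esparza and Hoffmann \cite{EH16} proved that this always succeeds for free choice nets. Their merge, iteration and shortcut rules reduce a sound free choice net with clusters $C$ and transitions $T$ to one transition, using $\mathcal{O}(|C|^4\cdot|T|)$ shortcuts and $\mathcal{O}(|C|^4+|C|^2\cdot|T|)$ merges, and unsound nets are recognized within the same bounds.

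The rules are simple, but the proof is not. It starts from the theorem that live and bounded free choice nets are covered by S-components \cite{DE95}, and uses it to classify the irreducible acyclic nets. For cyclic nets it then shows that minimal loops have synchronizers, groups loops into fragments, and reduces minimal fragments with the help of auxiliary acyclic nets.

In this paper we prove the theorem from the definitions. We need no S-components, loops, synchronizers or fragments, and no separate acyclic case. Our starting point is that the clusters of a sound net can be ordered so that each has a transition that only moves tokens forward. By looking at the first marked cluster in this order, we show in a few lines that a part of a reachable marking can reach only one dead marking. So the innermost parts of the net are finite automata with a single exit, and the textbook state elimination method \cite{HMU} reduces them. The resulting algorithm needs at most $2|C|\cdot|T|$ shortcuts and $|C|^3+|T|$ merges.

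\paragraph{Other related work.}
The rules go back to the work of Esparza and Desel on negotiations \cite{negI,negII}. Closest to our proof are two later papers on deterministic negotiations: the cubic reduction algorithm of Desel, Esparza and Hoffmann \cite{DEH19}, and the decomposition theorem of Esparza, Muscholl and Walukiewicz \cite{EMW17}. The plan of summarizing inner parts first, and of showing that each part has a unique exit, is taken from them, and Lemma~\ref{lem:unique} is a version for nets of their uniqueness results. Their arguments depend on the agents of a negotiation, which in a net must first be recovered as S-components. What is new here is the direct proof of uniqueness from the order, and a way to find the inner parts that needs no agents.

Lemma~\ref{lem:unique} is also related to the blocking theorem \cite{GHM03,Wehler10} and to van der Aalst's lucency theorem \cite{Aalst21}. From the proof of the latter we borrow the idea of first moving the tokens on which two markings agree. Choosing one transition per cluster so as to steer tokens towards a target is the classical technique of allocations \cite{DE95,JBDO26}. That sound free choice workflow nets are safe is well known \cite{Aalst00}; we reprove it on the way.

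\medskip
Section~\ref{sec:nets} fixes the notation and Section~\ref{sec:rules} recalls the rules. Section~\ref{sec:procedure} presents four lemmas, the algorithm and the main theorem, and Section~\ref{sec:conclusion} concludes. The appendix gives a complete proof of every lemma and theorem.

\section{Colored Workflow Nets}
\label{sec:nets}

\begin{definition}[Workflow net]\cite{Aalst98}
A workflow net $(P,T,F,i,o)$ consists of disjoint finite sets $P$ of places and $T$ of transitions, arcs $F\subseteq(P\times T)\cup(T\times P)$, and two distinct places $i,o$. No arc enters $i$, no arc leaves $o$, and every node lies on a path from $i$ to $o$.
\end{definition}

The \emph{preset} $\pre t$ and the \emph{postset} $t^\bullet$ are the sets of input and output places of a transition $t$. A \emph{marking} is a multiset of places; $+$, $\leq$ and $\min$ are taken placewise. We regard sets of places as markings, and write $i$ and $o$ for $\{i\}$ and $\{o\}$. A marking $M$ \emph{enables} $t$ if $\pre t\leq M$, and firing $t$ leads to $M-\pre t+t^\bullet$. We write $M\reach M'$ if some firing sequence, possibly empty, leads from $M$ to $M'$. The same sequence then leads from $M+N$ to $M'+N$, for every marking $N$.

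A marking $M$ is \emph{reachable} if $i\reach M$, \emph{coverable} if $M\leq M'$ for some reachable $M'$, and \emph{dead} if it enables no transition. If $M$ is coverable and $M\reach M'$, then $M'$ is coverable too. The net is \emph{safe} if all reachable markings are sets.

\begin{definition}[Soundness]\cite{Aalst98}
A net is sound if \textup{(S1)} $M\reach o$ for every reachable marking $M$, and \textup{(S2)} every transition is \emph{usable}, that is, enabled at some reachable marking.
\end{definition}

In a sound net all presets and postsets are coverable, and $o$ is the only reachable dead marking.

Reducing an unsound net may disconnect it. So from now on we replace the path condition by two of its consequences: presets and postsets are nonempty, and every place other than $o$ belongs to some preset. This admits no new sound nets. Indeed, every node of a sound net takes part in a firing sequence from $i$ to $o$, and tracing tokens backward and forward from it yields the required path.

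\subsection{Colors and Summaries}

\begin{definition}[Colored net, summary]\cite{JK09,EH16}
A colored net has a nonempty set of colors for each place, and for each transition $t$ a \emph{transformer} $\lambda(t)$, a left-total relation from the colorings of $\pre t$ to the colorings of $t^\bullet$. When $t$ fires, the colors of the consumed and the produced tokens must be related by $\lambda(t)$. The \emph{summary} is the set of pairs $(v,w)$ such that some firing sequence leads from one token of color $v$ on $i$ to one token of color $w$ on $o$.
\end{definition}

By left-totality, colors never prevent a transition from firing. They play no role in soundness, and we mention them only when summaries are concerned. A net is \emph{completely reduced} if it consists of $i$, $o$ and one transition $t$. Such a net is sound and has summary $\lambda(t)$.

\subsection{Free choice Nets and Clusters}

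\begin{definition}[Cluster, free choice net]\cite{DE95,EH16}
A \emph{cluster} is a preset $c$ such that every preset is equal to $c$ or disjoint from $c$. The transitions of $c$ are those with preset $c$, and $c^\bullet$ denotes the set of them. A net is \emph{free choice} if all its presets are clusters.
\end{definition}

These are the free choice clusters of \cite{EH16}, except that we identify a cluster with its places and do not count $\{o\}$. In a free choice net the set $C$ of clusters is a partition of $P\setminus\{o\}$, we have $|C|\leq|T|$, and a marking is dead iff it contains no cluster.

\section{Reduction rules}
\label{sec:rules}

We recall the rules of \cite{EH16}. A transition $t$ \emph{unconditionally enables} a cluster $c$ if $c\subseteq t^\bullet$, and is a \emph{self-loop} if $t^\bullet=\pre t$. Transformers are composed from left to right, and leave the colors of uninvolved places unchanged.

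\reductionrule{Merge rule}
{Two distinct transitions $t_1,t_2$ have equal presets and equal postsets.}
{Delete $t_2$ and set $\lambda(t_1):=\lambda(t_1)\cup\lambda(t_2)$.}

\reductionrule{Iteration rule}
{A cluster $c$ has a self-loop $t$. Moreover, $c^\bullet\neq\{t\}$.}
{Delete $t$ and set $\lambda(u):=\lambda(t)^*\lambda(u)$ for all other $u\in c^\bullet$.}

\reductionrule{Shortcut rule}
{For a cluster $c$ and a transition $t\notin c^\bullet$ we have $t^\bullet=c+X$. Moreover, $X\cap u^\bullet=\emptyset$ for all $u\in c^\bullet$.}
{Replace $t$ by one transition $t_u$ for each $u\in c^\bullet$, with preset $\pre t$, postset $u^\bullet+X$ and transformer $\lambda(t)\lambda(u)$. If now no postset meets $c$, delete the places and transitions of $c$.}

In the last case we say that $t$ is \emph{shortcut with} $c$. The two conditions introduced by ``moreover'' are not stated in \cite{EH16}. They keep a cluster from losing its last transition, and two tokens from collapsing into one. Since they restrict the rules, they can only strengthen a completeness result. No rule creates a new preset, and so free choice nets remain free choice.

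\begin{theorem}
\label{thm:correct}
Let $\W'$ be obtained from a colored net $\W$ by one of the rules. Then $\W$ is sound iff $\W'$ is sound. If $\W$ is safe, then $\W$ and $\W'$ have the same summary.
\end{theorem}

The proof reorders firing sequences, as in \cite{EH16}. Safeness is not assumed there, but an example in the appendix shows that it cannot be dropped. This does not affect the main theorem, because sound free choice nets are safe.

\section{Reduction Procedure}
\label{sec:procedure}

The four lemmas of this section concern a sound free choice net with $n$ clusters. The first provides the order on which everything else rests.

\begin{lemma}
\label{lem:order}
The clusters can be numbered $c_1,\ldots,c_n$ so that each $c_k$ has a transition $f_k$ with no output place in $c_1\cup\cdots\cup c_k$.
\end{lemma}

We fix such a choice, and call a firing sequence \emph{forward} if it only uses $f_1,\ldots,f_n$. Forward sequences suffice to terminate, and they are short.

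\begin{lemma}
\label{lem:forward}
Let $M$ be a coverable marking.
\begin{itemize}
\item[(a)] Some forward sequence leads from $M$ to a dead marking. If $M$ is reachable, this marking is $o$.
\item[(b)] $M$ is a set, and every forward sequence from $M$ has length at most $n$.
\end{itemize}
\end{lemma}

The next lemma is the heart of the proof.

\begin{lemma}
\label{lem:unique}
From a coverable marking only one dead marking can be reached.
\end{lemma}
\begin{proofsketch}
Two dead markings give rise to reachable markings $R+E_1$ and $R+E_2$, where $R,E_1,E_2$ are dead and $E_1,E_2$ are disjoint. The first cluster holding a token in either marking receives no tokens from forward sequences. This forces it to be contained in both markings, hence in $R$, which is impossible.
\end{proofsketch}

We use this to locate a part of the net that behaves like a finite automaton.

\begin{definition}[Bottom component]
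The \emph{enabling graph} of a free choice net has the clusters as vertices, and an edge from $c$ to $d$ if some transition of $c$ unconditionally enables $d$. A \emph{bottom component} is a strongly connected component $K$ of this graph that no edge leaves. The transitions of $K$ are those of its clusters. We call $K$ \emph{sequential} if all their postsets are members of $K$, with the possible exception of one dead marking.
\end{definition}

\begin{lemma}
\label{lem:sequential}
Every bottom component is sequential.
\end{lemma}
\begin{proofsketch}
If a postset contained a cluster and further tokens, then going around a cycle of the component would accumulate these tokens. Two different dead postsets are excluded by Lemma~\ref{lem:unique}.
\end{proofsketch}

Algorithm~\ref{alg} applies state elimination to a bottom component. This leaves each of its clusters with one transition, whose postset is dead, and the clusters are then declared \emph{settled}. Initially no cluster is settled. Shortcutting with settled clusters does not add transitions, and removes all edges of the enabling graph that lead to them. So in Line~\ref{l:choose} no edge leaves the set of unsettled clusters, and this set contains a bottom component.

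\begin{algorithm}[t]
\caption{Reduction procedure for a free choice net}
\label{alg}
\begin{algorithmic}[1]
\While{some cluster is not settled}
  \While{some transition $t$ unconditionally enables a settled cluster $d$}
    \State shortcut $t$ with $d$ \label{l:settled}
  \EndWhile
  \State $K\gets$ a bottom component of unsettled clusters \label{l:choose}
  \For{$c\in K$}
    \State merge transitions of $K$ as long as possible
    \State if $c$ has a self-loop, remove it by the iteration rule \label{l:iterate}
    \State shortcut with $c$ every transition of $K$ whose postset is $c$ \label{l:eliminate}
  \EndFor
  \State merge transitions of $K$ as long as possible \label{l:merge}
  \State declare the surviving clusters of $K$ settled
\EndWhile
\end{algorithmic}
\end{algorithm}

Let $C$ and $T$ be the clusters and transitions of the input net. The algorithm stops and \emph{rejects} as soon as
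\begin{itemize}
\item[(R1)] the guard of a rule it has to apply is violated, or
\item[(R2)] the component chosen in Line~\ref{l:choose} is not sequential, or
\item[(R3)] Line~\ref{l:settled} is reached after $|C|\cdot|T|$ earlier executions of that line, or
\item[(R4)] the main loop ends with a net that is not completely reduced.
\end{itemize}
Otherwise it \emph{accepts}. We obtain the theorem of \cite{EH16} with smaller bounds.

\begin{theorem}
\label{thm:main}
Let $\W$ be a free choice colored workflow net. If $\W$ is sound, Algorithm~\ref{alg} reduces it to a single transition whose transformer is the summary of $\W$. If $\W$ is unsound, the algorithm rejects. In both cases it applies the shortcut rule at most $2|C|\cdot|T|$ times, the merge rule at most $|C|^3+|T|$ times, and the iteration rule at most $|C|$ times.
\end{theorem}

The net never has more than $|C|^3+|T|$ transitions. So the algorithm runs in polynomial time if transformers are stored as expressions with shared subterms.

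\subsection{Summarizing an example}

The following net is a variant of the processing loop in the insurance example of \cite{EH16}. A claim undergoes two parallel checks, the second of which may be retried, and is then sent back or archived. We list transitions as preset $\to$ postset, and write $\lambda_j$ for $\lambda(t_j)$.
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
t_1\colon i\to a & t_2\colon a\to\{p,q\} & t_3\colon p\to p' & t_4\colon q\to q'\\
t_5\colon q\to q & t_6\colon \{p',q'\}\to a & t_7\colon \{p',q'\}\to o
\end{array}
\]
The first two rounds settle $\{p\}$ and $\{q\}$; note that $p'$ alone and $q'$ alone are dead markings. Line~\ref{l:settled} turns $t_2$ into a transition $a\to\{p',q'\}$ with transformer $\mu=\lambda_2\lambda_3\lambda_5^*\lambda_4$. Only now does the outer loop appear as a cycle of the enabling graph. The clusters $\{a\}$ and $\{p',q'\}$ form a bottom component, and treating them in this order leaves $a\to o$ with transformer $\mu(\lambda_6\mu)^*\lambda_7$. The last round shortcuts $t_1$ and yields the summary $\lambda_1\mu(\lambda_6\mu)^*\lambda_7$.

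\section{Conclusion}
\label{sec:conclusion}

We have derived the completeness of the merge, iteration and shortcut rules, with a cubic bound, from one ordering of the clusters. The order appears only in the analysis, and the algorithm needs no graph computation beyond strongly connected components. Since it never inspects a transformer, the same strategy can be used with the probabilistic versions of the rules \cite{EHS16}. The cubic term is due to state elimination alone, and we leave open whether it can be lowered.

\appendix
\section{Appendix}

\subsection{Proofs of Section~\ref{sec:rules}}

\begin{restated}{Theorem~\ref{thm:correct}}
Let $\W'$ be obtained from a colored net $\W$ by one of the rules. Then $\W$ is sound iff $\W'$ is sound. If $\W$ is safe, then $\W$ and $\W'$ have the same summary.
\end{restated}

\begin{proof}
\emph{Merge rule.} The two nets allow the same steps between colored markings, and $t_1,t_2$ are enabled at the same markings.

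\smallskip\noindent
\emph{Iteration rule.} The self-loop $t$ does not change the uncolored marking, and is enabled exactly when the other transitions of $c$ are. So soundness is unaffected. A firing of $u\in c^\bullet$ in $\W'$ amounts to a block $t^ku$ in $\W$. Conversely, let $\W$ be safe and consider a firing sequence from $i$ to $o$. After an occurrence of $t$, all of $c$ stays marked until the next transition of $c$ occurs, and by safeness nothing in between touches $c$. So the occurrences of $t$ can be postponed until they form blocks $t^ku$ with $u\in c^\bullet\setminus\{t\}$. Hence the summaries agree.

\smallskip\noindent
\emph{Shortcut rule.} Let $\W''$ be the net before the possible deletion of $c$. Since $i\notin c$, the cluster is only deleted if it can never receive a token, so $\W'$ and $\W''$ have the same firing sequences from $i$. Every firing sequence of $\W''$ \emph{expands} to one of $\W$, by replacing $t_u$ with $t\,u$. Conversely:
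\begin{quote}
$(*)$ Every firing sequence of $\W$, from any marking, can be extended and permuted into the expansion of a firing sequence of $\W''$ from that marking.
\end{quote}
We use induction on the number of occurrences of $t$, and consider the first one. If no transition of $c$ follows it, then $c$ is still marked at the end and we append one. Now the sequence is $\alpha\,t\,\beta\,u\,\gamma$, where $u\in c^\bullet$ and $\beta$ takes no token from $c$. Then $\alpha\,t\,u\,\beta\,\gamma$ is a firing sequence too, and the induction hypothesis applies to $\beta\gamma$. This proves $(*)$.

A sequence that ends in $o$ cannot be extended, so it is only permuted. If it starts at $i$ and $\W$ is safe, then $u$ consumes the very tokens produced by $t$, and the permutation respects colors. So in this case the summaries agree.

By expansion and $(*)$, the same markings can reach $o$ in $\W$ and in $\W''$. Moreover, every reachable marking of $\W''$ is reachable in $\W$, and every reachable marking of $\W$ leads in $\W$ to a reachable marking of $\W''$. So (S1) holds in both $\W$ and $\W'$ or in neither. Assume that it holds.

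Again by expansion and $(*)$, a transition of $\W$ outside $c^\bullet\cup\{t\}$ is usable in $\W$ iff it is usable in $\W'$, and $t$ is usable iff the $t_u$, which share their preset, are. It remains to show that in either net the transitions of $c$, if present, are usable when all others are. Some transition outside $c^\bullet$ has an output place in $c$. In $\W$ this is $t$. In $\W'$ some postset meets $c$, since $c$ was not deleted, and if it is that of $u\in c^\bullet$, then the postset of $t_u$ meets $c$ too. Once this transition has fired, $o$ can only be reached by enabling the transitions of $c$. \qed
\end{proof}

\begin{remark}
To see that safeness is needed, take the sound net (not free choice)
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
i\to\{a,b,s\} & t\colon a\to\{p,q\} & t'\colon b\to\{p,q\}\\
u\colon\{p,q\}\to r & \{r,s\}\to s' & \{r,s'\}\to o.
\end{array}
\]
Let $t$ produce color $0$ and $t'$ color $1$. Let $u$ report whether its inputs differ, and let the last transition copy the report on $r$ to $o$. The output ``differ'' is possible before $t$ is shortcut with $\{p,q\}$, but not afterwards.
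\end{remark}

\subsection{Proofs of Section~\ref{sec:procedure}}

In the four lemmas the net is sound and free choice, and has $n$ clusters.

\begin{restated}{Lemma~\ref{lem:order}}
The clusters can be numbered $c_1,\ldots,c_n$ so that each $c_k$ has a transition $f_k$ with no output place in $c_1\cup\cdots\cup c_k$.
\end{restated}

\begin{proof}
Suppose that $c_{k+1},\ldots,c_n$ have been chosen, and let $U$ be the union of the other $k\geq1$ clusters. By soundness, some firing sequence from $i$ to $o$ takes a token from $U$. Let $f_k$ be the last transition of the sequence that does so, and let $c_k=\pre f_k$. Since $U$ is empty at the end, $f_k$ puts no token on $U$. \qed
\end{proof}

\begin{restated}{Lemma~\ref{lem:forward}}
Let $M$ be a coverable marking. (a) Some forward sequence leads from $M$ to a dead marking. If $M$ is reachable, this marking is $o$. (b) $M$ is a set, and every forward sequence from $M$ has length at most $n$.
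\end{restated}

\begin{proof}
(a) Firing $f_k$ lexicographically decreases the vector of the numbers of tokens in $c_1,\ldots,c_n$. So we eventually reach a marking that enables no $f_k$. It contains no cluster, and so it is dead. If it is reachable, it is $o$ by soundness.

(b) Let $\sigma$ be a forward sequence from $M$. By adding tokens we may assume that $M$ is reachable, and by (a) we may extend $\sigma$ so that it ends in $o$. Let $m(p)$ be $M(p)$ plus the number of tokens that $\sigma$ puts on $p$. Then $m(o)=1$. For $p\in c_k$ all these tokens are removed by $f_k$, so $m(p)$ is the number of occurrences of $f_k$. This number is at most $m(q)$ for any $q\in f_k^\bullet$, and $q$ is $o$ or lies in a later cluster. Downward induction on $k$ gives $m(p)\leq1$ for all $p$. So $M$ is a set, and each $f_k$ occurs at most once. \qed
\end{proof}

\begin{restated}{Lemma~\ref{lem:unique}}
From a coverable marking only one dead marking can be reached.
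\end{restated}

\begin{proof}
Let $M+N$ be reachable, and let $M\reach D_1$ and $M\reach D_2$ with $D_1,D_2$ dead. Write $D_j=D+E_j$, where $D=\min(D_1,D_2)$. By Lemma~\ref{lem:forward}(a), $D+N\reach R$ for some dead marking $R$. Then
\[
M_1=R+E_1\qquad\text{and}\qquad M_2=R+E_2
\]
are reachable, $E_1$ and $E_2$ are dead, and $\min(M_1,M_2)=R$.

Suppose that some cluster holds a token at $M_1$ or at $M_2$, and let $c_k$ be the first such cluster. For $j=1,2$ we claim:
\begin{quote}
If $M_j$ has a token in $c_k$, then $c_k\leq M_j$.
\end{quote}
Indeed, some forward sequence leads from $M_j$ to $o$. Along it $c_1,\ldots,c_{k-1}$ stay empty, so $c_k$ receives no token. Yet $f_k$ has to occur, and so it is already enabled at $M_j$.

Say $M_1$ has a token in $c_k$. By the claim $c_k\leq R+E_1$. Since $E_1$ is dead, $R$ has a token in $c_k$. Then so does $M_2$, and the claim gives $c_k\leq M_2$. Hence $c_k\leq\min(M_1,M_2)=R$, although $R$ is dead.

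So no cluster holds a token at $M_1$ or $M_2$. Both markings are then dead and reachable, hence equal to $o$. Thus $E_1=E_2$ and $D_1=D_2$. \qed
\end{proof}

\begin{restated}{Lemma~\ref{lem:sequential}}
Every bottom component is sequential.
\end{restated}

\begin{proof}
Let $K$ be a bottom component, let $t$ be a transition of $c\in K$, and suppose $t^\bullet=d+X$ for a cluster $d$. Then $d\in K$, and firing transitions along a path from $d$ back to $c$ gives $d\reach c+Y$ for some $Y$. Therefore
\[
c\reach c+X+Y\reach c+2X+2Y .
\]
The last marking is coverable, so $X$ is empty by Lemma~\ref{lem:forward}(b). Thus every postset of a transition of $K$ is dead or a member of $K$, and every edge from $c$ to $d$ in $K$ is a firing step from the marking $c$ to the marking $d$. It follows that all these postsets can be reached from any one member of $K$. By Lemma~\ref{lem:unique}, at most one dead marking is among them. \qed
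\end{proof}

\begin{restated}{Theorem~\ref{thm:main}}
Let $\W$ be a free choice colored workflow net. If $\W$ is sound, Algorithm~\ref{alg} reduces it to a single transition whose transformer is the summary of $\W$. If $\W$ is unsound, the algorithm rejects. In both cases it applies the shortcut rule at most $2|C|\cdot|T|$ times, the merge rule at most $|C|^3+|T|$ times, and the iteration rule at most $|C|$ times.
\end{restated}

\begin{proof}
Let $n=|C|$. The rules only change the set of clusters by deleting a cluster together with its places. So a marking of the current net is dead there iff it is dead in $\W$.

\smallskip\noindent
(1) \emph{The bounds hold for every input.} By (R2), the for loop starts with a sequential component $K$. Line~\ref{l:eliminate} is then a shortcut with $X=\emptyset$, and only copies postsets of transitions of $K$. Once $c$ has been treated, no transition of $K$ has postset $c$, and this remains so. Hence after Line~\ref{l:merge} every surviving cluster of $K$ has exactly one transition, whose postset is dead. This transition is never modified again.

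In particular, Line~\ref{l:settled} replaces one transition by one transition, and by (R3) it does so at most $n|T|$ times. The for loop treats each cluster at most once in the whole run. When it reaches Line~\ref{l:eliminate}, merging and iteration have left at most $n$ transitions of $K$ with postset $c$, and at most $n$ with preset $c$. So the for loops perform at most $n$ iterations and $n^2\leq n|T|$ shortcuts in total, and create at most $n^3$ transitions. Each merge removes a transition, so there are at most $n^3+|T|$ merges.

\smallskip\noindent
(2) \emph{An accepted net is sound, and its summary is computed.} The final net is sound, and by Theorem~\ref{thm:correct} so are all earlier ones. They are safe by Lemma~\ref{lem:forward}(b), so by Theorem~\ref{thm:correct} they all have the same summary.

\smallskip\noindent
(3) \emph{A sound net is not rejected.} By Theorem~\ref{thm:correct} all nets of the run are sound, so the lemmas apply to each of them.

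(R1) A cluster has a transition other than a self-loop, by Lemma~\ref{lem:order}. No transition is shortcut with its own preset: in Line~\ref{l:settled} the transition of $d$ has a dead postset, and in Line~\ref{l:eliminate} the self-loop is gone. Finally, the marking $u^\bullet+X$ of the shortcut rule can be reached from $\pre t$. So it is a set by Lemma~\ref{lem:forward}(b), which means $X\cap u^\bullet=\emptyset$.

(R2) is excluded by Lemma~\ref{lem:sequential}.

(R3) Here we argue in the input net $\W$. By induction on the run, every transition $u$ of the current net satisfies $\pre u\reach u^\bullet$ in $\W$. So if the transition of a settled cluster $d$ has postset $D$, then $d\reach D$ in $\W$, and $D$ is dead. By Lemmas~\ref{lem:forward}(a) and~\ref{lem:unique}, some \emph{forward} sequence of $\W$ leads from $d$ to $D$. It is nonempty, because $d$ is not dead.

Now follow a transition $t$ of $\W$. Until its cluster is chosen in Line~\ref{l:choose}, it is only changed by Line~\ref{l:settled}, and afterwards that line no longer applies to transitions of this cluster. Each change replaces a postset $d+X$ by $D+X$, and so advances it along a nonempty forward sequence of $\W$. Together these sequences form a forward sequence from the original postset of $t$. By Lemma~\ref{lem:forward}(b) there are at most $n$ changes for each $t$, and so at most $n|T|$ in total.

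(R4) At the end all clusters are settled. By soundness $i$ enables a transition $t$. So $\{i\}$ is a cluster, and $t$ is its only transition. The marking $t^\bullet$ is reachable and dead, hence equal to $o$. No other transition is usable, so by (S2) there is none. Every place other than $o$ belongs to a preset, so $i$ and $o$ are the only places. \qed
\end{proof}

\end{document}
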